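\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\begin{center}
{\large\bf Pole-Free Sectors of Tritronqu\'ee Solutions of Painlev\'e II\\[3pt]
and Hurwitz Stability of Laguerre Determinants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We prove Novokshenov's conjecture for the tritronqu\'ee solutions of the homogeneous second Painlev\'e equation: they have no poles in a closed sector of opening $4\pi/3$. For the equation with a real parameter $\alpha$, we show that the open sector is free of poles if and only if $|\alpha|\le 1/2$. We also prove Fisk's conjecture that the Hankel determinants of Laguerre polynomials, of every order, have no zeros in the open left half-plane. Both results come from a modulus condition on neighbouring members of a family. This is the idea that Gao and Liu used for Tur\'an expressions, and we adapt it to nonlinear recurrences.

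\medskip
\noindent\emph{AMS Classification 2020:} 34M55, 26C10, 33C45, 30C80

\section{Introduction}
All solutions of the second Painlev\'e equation
\begin{align}\label{eq:PII}
u''=2u^3+xu+\alpha
\end{align}
are meromorphic in $\mathbb{C}$. For each $\alpha$ there is exactly one solution $U_\alpha$ with an asymptotic expansion
\begin{align}\label{eq:U}
U_\alpha(x)\sim i\,(x/2)^{1/2}\Bigl(1+\sum_{j\ge1}e_jx^{-3j/2}\Bigr),\qquad x\to\infty,
\end{align}
valid uniformly in the closed subsectors of
\[
\mathcal{S}=\{x\neq0:|\arg x|<2\pi/3\};
\]
see \cite{JM}, \cite[Chapter~11]{FIKN} and \cite{Miller}. With $\omega=e^{2\pi i/3}$, the six functions $\omega^jU_\alpha(\omega^jx)$ and $-\omega^jU_{-\alpha}(\omega^jx)$ are called the (increasing) tritronqu\'ee solutions of \eqref{eq:PII}. The expansion \eqref{eq:U} excludes poles only far from the origin. Novokshenov \cite{Nov} conjectured that a $2$- or $3$-truncated Painlev\'e transcendent which has no poles near infinity in a sector between critical rays has no poles in that sector at all; we follow the formulation in \cite{HXZ}. The tritronqu\'ee solutions are $3$-truncated, and for them the conjecture says that $U_\alpha$ has no poles in $\mathcal{S}$. Our main purpose is to decide this for every real $\alpha$.

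The same method settles a problem on polynomials. A real polynomial is Hurwitz stable if it has no zeros with $\Re z\ge0$, and weakly Hurwitz stable if it has none with $\Re z>0$. Let $L_n$ be the Laguerre polynomials. Fisk \cite[p.~653]{Fisk} suggested that their Hankel determinants have no zeros in the open left half-plane, as recorded in \cite[Section~3.1]{CGV}. In other words,
\[
\det\bigl(L_{n+i+j}(-z)\bigr)_{0\le i,j<k}
\]
should be weakly Hurwitz stable for all $n\ge0$ and $k\ge1$.

We begin with the earlier work on poles. Truncated solutions were introduced by Boutroux \cite{Bou}. For the first Painlev\'e equation, Joshi and Kitaev \cite{JK} showed that the tritronqu\'ee solution has no poles on the central ray of its sector. Dubrovin, Grava and Klein \cite{DGK} conjectured the same for the whole sector, and Costin, Huang and Tanveer \cite{CHT} proved it. For \eqref{eq:PII} with $\alpha=0$, Bertola \cite{Ber} found pole-free regions for the Ablowitz--Segur family, and Huang, Xu and Zhang \cite{HXZ} proved Novokshenov's conjecture for the $2$-truncated Hastings--McLeod solution. The proofs in \cite{CHT,HXZ} construct explicit approximate solutions and bound the errors. For the tritronqu\'ee solutions of \eqref{eq:PII}, Miller \cite{Miller} showed that one of them has no poles on its bisecting axis when $\alpha$ is nonreal and $\Re\alpha=\pm1/2$. We know of no proof of the sector statement for these solutions, even for $\alpha=0$, apart from the explicit cases $\alpha=\pm1/2$.

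Hankel determinants of orthogonal polynomials were studied on the real line by Karlin and Szeg\H{o} \cite{KS}. For $k=2$ they are, up to sign, the Tur\'an expressions. Chasse, Grabarek and Visontai \cite{CGV} checked this case of Fisk's conjecture for $n\le50$, and they posed conjectures on extended Tur\'an expressions, which are again quadratic in the polynomials. These expressions were recently shown to be stable by Shi \cite{Shi} for Laguerre polynomials and by Newton and Zeng \cite{NZ} for Bessel polynomials. For $n=1$, Fisk's determinant reduces to the denominator of a subdiagonal Pad\'e approximant of the exponential function, whose stability is due to Ehle \cite{Ehle}. For general $n$ and $k$ it gives a rational solution of the fifth Painlev\'e equation; see Clarkson and Dunning \cite{CD} for a study of these polynomials and their zero patterns. We prove the following two theorems.

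\begin{thm}\label{thm:A}
The tritronqu\'ee solution $U_0$ of $u''=2u^3+xu$ has no poles in the closed sector $\overline{\mathcal{S}}$.
\end{thm}

\begin{thm}\label{thm:B}
The polynomial $\det(L_{n+i+j}(-z))_{0\le i,j<k}$ is weakly Hurwitz stable for all $n\ge0$ and $k\ge1$.
\end{thm}

Each theorem extends to a one-parameter family. For the first, we determine all real $\alpha$ for which the conjecture holds. For the second, we allow the normalized generalized Laguerre polynomials
\begin{align}\label{eq:ell}
\ell_n^{(\gamma)}(z)=\frac{L_n^{(\gamma)}(-z)}{L_n^{(\gamma)}(0)}=\sum_{r=0}^n\binom nr\frac{z^r}{(\gamma+1)_r},
\end{align}
where $(c)_r=c(c+1)\cdots(c+r-1)$, and we write
\[
H_{n,k}^{(\gamma)}(z)=\det\bigl(\ell^{(\gamma)}_{n+i+j}(z)\bigr)_{0\le i,j<k}.
\]

\begin{thm}\label{thm:C}
Let $\alpha$ be real. Then $U_\alpha$ has no poles in $\mathcal{S}$ if and only if $|\alpha|\le1/2$, and it has no poles in $\overline{\mathcal{S}}$ if and only if $|\alpha|<1/2$.
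\end{thm}

\begin{thm}\label{thm:D}
Let $\gamma\ge0$, $n\ge0$ and $k\ge1$. Then $z^{-k(k-1)}H^{(\gamma)}_{n,k}(z)$ is a Hurwitz stable polynomial of degree $nk$.
\end{thm}

Our starting point is an idea of Gao and Liu \cite{GL}. To show that Tur\'an expressions of a sequence $(f_n)$ have no zeros in a half-plane, they prove there the stronger inequality $|f_{n+1}f_{n-1}/f_n^2|>1$, which the recurrence of the sequence is able to control. Their quotient does not work for Laguerre polynomials. For $\gamma=0$ and $n=1$ it equals $1-z^2/(2(1+z)^2)$, whose modulus takes values on both sides of $1$ in the right half-plane. We impose the modulus condition on other quotients, built from neighbours in the parameters. Our recurrences are nonlinear, so we verify the condition by examining the point at which it would first fail.

Section~\ref{sec:pre} states this criterion. Section~\ref{sec:P} proves Theorem~\ref{thm:C}, which contains Theorem~\ref{thm:A}. Section~\ref{sec:L} proves Theorem~\ref{thm:D}, which contains Theorem~\ref{thm:B}.

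\section{Preliminaries}\label{sec:pre}
This section gives a way to establish the modulus condition for several functions at once. The argument is a half-plane form of Jack's lemma \cite{Jack}, as used in the theory of differential subordination \cite{MM}.

Let $f_1,\ldots,f_r$ be meromorphic in $\Omega=\{z:\Re z>0\}$, with $|f_j|=\infty$ at a pole. We call $z_0\in\Omega$ a \emph{contact point} of $(f_1,\ldots,f_r)$ if
\[
\min_j|f_j(z)|\ge1\quad\text{for }\Re z\ge\Re z_0,\qquad\text{and}\qquad \min_j|f_j(z_0)|=1 .
\]

\begin{lem}\label{lem:contact}
If $z_0$ is a contact point and $|f_j(z_0)|=1$, then $f_j'(z_0)/f_j(z_0)$ is real and nonnegative.
\end{lem}

\begin{proof}
The function $\log|f_j|$ is smooth near $z_0$, vanishes at $z_0$, and is nonnegative for $\Re z\ge\Re z_0$. Hence at $z_0$ its vertical derivative $-\Im(f_j'/f_j)$ is zero, and its horizontal derivative $\Re(f_j'/f_j)$ is nonnegative.
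\end{proof}

\begin{prop}\label{prop:crit}
Suppose that for every $\eta>0$ the set
\[
K_\eta=\{z:\Re z\ge\eta,\ \min_j|f_j(z)|\le1\}
\]
is bounded. If there is no contact point, then $|f_j|>1$ on $\Omega$ for all $j$.
\end{prop}

\begin{proof}
Otherwise some $K_\eta$ is nonempty. It is compact, so it has a point $z_0$ of largest real part. We have $\min_j|f_j|>1$ for $\Re z>\Re z_0$, and by continuity $\min_j|f_j|\ge1$ for $\Re z=\Re z_0$. Thus $z_0$ is a contact point.
\end{proof}

\begin{rem}\label{rem:cayley}
Let $u$ be a nonconstant meromorphic function and put $f(z)=(u(iz)-i)/(u(iz)+i)$. Then $|f(z)|>1$ if and only if $u$ is finite at $iz$ and $\Im u(iz)<0$. So the modulus condition for $f$ excludes poles of $u$ from the upper half-plane.
\end{rem}

\section{Tritronqu\'ee solutions}\label{sec:P}
In this section we prove Theorem~\ref{thm:C}. We apply Proposition~\ref{prop:crit} to the solutions with parameters $\alpha$ and $\alpha+1$ together, because the modulus condition for each of them prevents a contact for the other. Throughout, $\alpha$ is real.

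We use two standard facts about \eqref{eq:PII}; see \cite{GLS}. First, every transcendental solution has poles. Second, at a pole $x_0$ a solution has the expansion
\begin{align}\label{eq:laurent}
u(x_0+t)=\frac{\varepsilon}{t}-\frac{\varepsilon x_0}{6}\,t-\frac{\alpha+\varepsilon}{4}\,t^2+\lambda t^3+\cdots,
\end{align}
where $\varepsilon=\pm1$, $\lambda\in\mathbb{C}$, and the later coefficients are real polynomials in $x_0,\alpha,\lambda$.

It is convenient to rotate the sector. Put
\[
u_\alpha(x)=\bar\omega\,U_\alpha(\bar\omega x),\qquad \widetilde u_\alpha(x)=-U_{-\alpha}(x),
\]
and
\[
s=-i\,(x/2)^{1/2},\qquad \xi=\tfrac{2\sqrt2}{3}\,x^{3/2}.
\]
Both $u_\alpha$ and $\widetilde u_\alpha$ solve \eqref{eq:PII}. The substitution $u=sF(\xi)$ turns \eqref{eq:PII} into
\begin{align}\label{eq:B}
F''+\frac{F'}{\xi}-\frac{F}{9\xi^2}=\frac{F-F^3}{2}+\frac{2i\alpha}{3\xi}.
\end{align}
This equation has a unique formal solution $\sum_{j\ge0}c_j\xi^{-j}$ with $c_0=1$, and $c_1=2i\alpha/3$. By \eqref{eq:U}, the expansion
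\begin{align}\label{eq:exp}
u\sim s\sum_{j\ge0}c_j\xi^{-j}=s+\frac{\alpha}{2x}+\cdots
\end{align}
characterizes $u_\alpha$ when it is required in $0<\arg x<4\pi/3$, and $\widetilde u_\alpha$ when it is required in $|\arg x|<2\pi/3$. Cauchy's estimates allow us to differentiate it termwise.

The first lemma is the classical B\"acklund transformation \cite{GLS}. It serves as our recurrence.

\begin{lem}\label{lem:back}
Let $\kappa=\alpha+1/2\neq0$, let $u$ solve \eqref{eq:PII}, and put $p=u'+u^2+x/2$ and $v=-u-\kappa/p$. Then $v$ solves \eqref{eq:PII} with parameter $\alpha+1$, and
\begin{align}\label{eq:system}
p=u'+u^2+\frac x2=-v'+v^2+\frac x2,\qquad p\,(u+v)=-\kappa .
\end{align}
If $u=u_\alpha$ then $v=u_{\alpha+1}$, and if $u=\widetilde u_\alpha$ then $v=\widetilde u_{\alpha+1}$.
\end{lem}

\begin{proof}
Equation \eqref{eq:PII} gives $p'=2up+\kappa$, so $p\not\equiv0$. Next,
\[
v'=-u'+\frac{2\kappa u}{p}+\frac{\kappa^2}{p^2}=v^2+\frac x2-p,
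\]
which proves \eqref{eq:system}. One more differentiation gives
\[
v''=2v^3+xv+\tfrac12-2p(u+v)-\kappa=2v^3+xv+\alpha+1 .
\]
If $u$ has the expansion \eqref{eq:exp} in a sector, then $p$ is asymptotic there to $\kappa s/x=-\kappa/(2s)$ times a power series in $1/\xi$ with constant term $1$. So $v$ is asymptotic to $s$ times such a series, and the last assertion follows from uniqueness.
\end{proof}

The half-plane $\Im x\ge\eta$ is not contained in a closed subsector of $0<\arg x<4\pi/3$. We therefore need to extend the leading term of \eqref{eq:exp} to a slightly larger region.

\begin{lem}\label{lem:ext}
For every $\eta>0$ we have $u_\alpha(x)=s+O(1/|x|)$ as $x\to\infty$ in $\Im x\ge\eta$.
\end{lem}

\begin{proof}
For $\pi/6\le\arg x<\pi$ this follows from \eqref{eq:exp}. Let $0<\arg x\le\pi/6$ and write $\xi=t+iy$. Then $t\ge y$, and
\[
y\ge|\xi|\sin(\arg x)\ge\eta|\xi|/|x|,
\]
which is a positive constant times $|\xi|^{1/3}$. So it suffices to prove that $F=u_\alpha/s$ satisfies $F=1+O(1/|\xi|)$ for $y\le t\le y^4$ and large $y$.

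Put $c=2|\alpha|+3$ and fix an integer $N\ge3c+6$. Let
\[
F_N=\sum_{j<N}c_j\xi^{-j},\qquad \delta=F-F_N,\qquad E=\bigl(|\delta|^2+|\delta'|^2\bigr)^{1/2}.
\]
Since $F_N$ satisfies \eqref{eq:B} up to $O(|\xi|^{-N})$, we have
\[
\delta''+\delta=-\frac{\delta'}{\xi}+\frac{\delta}{9\xi^2}+\frac32(1-F_N^2)\delta-\frac32F_N\delta^2-\frac12\delta^3+O(|\xi|^{-N}).
\]
Fix a large $y$ and let $t$ increase from $y$. At $t=y$ we have $E=O(y^{-N})$ by \eqref{eq:exp}. Along the line, $dE^2/dt=2\Re\bigl(\overline{\delta'}(\delta''+\delta)\bigr)$. Hence, as long as $E\le1/|\xi|$,
\[
\frac{dE}{dt}\le|\delta''+\delta|\le\frac{cE}{t}+Ct^{-N}
\]
almost everywhere, with $C$ independent of $y$. For $t\le y^4$, Gronwall's inequality gives
\[
E\le C'(t/y)^c\,y^{1-N}\le C'y^{3c+1-N}\le C'y^{-5}.
\]
For large $y$ this is strictly smaller than $1/|\xi|$, because $|\xi|\le2y^4$. So the bound $E\le1/|\xi|$ persists on the whole segment, and the lemma follows.
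\end{proof}

We can now verify the modulus condition.

\begin{prop}\label{prop:half}
Let $\alpha>-1/2$. Then $u_\alpha$ has no poles in $\Im x\ge0$, and $\Im u_\alpha(x)<0$ for $\Im x>0$.
\end{prop}

\begin{proof}
Put $u=u_\alpha$ and $v=u_{\alpha+1}$, so that \eqref{eq:system} holds with $\kappa>0$. Let
\[
f_1(z)=\frac{u(iz)-i}{u(iz)+i},\qquad f_2(z)=\frac{v(iz)-i}{v(iz)+i}.
\]
For $\Im x\ge\eta$ we have $\Re s>0$ and $s^2=-x/2$, so
\[
\Im s=-\frac{\Im x}{4\Re s}\le-\frac{\eta}{4|s|}.
\]
This is of order $|x|^{-1/2}$ and dominates the error term in Lemma~\ref{lem:ext}. By Remark~\ref{rem:cayley}, the sets $K_\eta$ are bounded.

Suppose that $z_0$ is a contact point, and put $x_0=iz_0$ and $\eta=\Im x_0>0$. For real $t$ we then have
\begin{align}\label{eq:line}
\Im u(x_0+t)\le0,\qquad \Im v(x_0+t)\le0,
\end{align}
except at poles. If $x_0$ were a pole of $u$ or $v$, then by \eqref{eq:laurent} the corresponding imaginary part would be $-\varepsilon\eta t/6+O(t^2)$, which changes sign. So both functions are finite at $x_0$, and one of them is real there. By \eqref{eq:line} its derivative at $x_0$ is real too. Whichever function it is, the first formula in \eqref{eq:system} gives
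\[
\Im p(x_0)=\eta/2>0 .
\]
The second formula shows that $u+v\ne0$ at $x_0$, and that
\[
\Im p(x_0)=\frac{\kappa\,\Im(u+v)(x_0)}{|(u+v)(x_0)|^2}\le0 .
\]
This is a contradiction. By Proposition~\ref{prop:crit}, $u$ and $v$ are holomorphic with negative imaginary part in the open upper half-plane, and hence so is $p$.

It remains to exclude a pole of $u$ at a real point $x_0$. At such a pole \eqref{eq:laurent} gives $\Im u(x_0+t)=(\Im\lambda)t^3+O(t^4)$ for real $t$. This is nonpositive, so $\lambda$ is real. Then $u$ and $p$ are real on the real axis, and by reflection all their poles are real. By \eqref{eq:laurent} every pole of $p$ is double. A function with negative imaginary part in the upper half-plane cannot have a real double pole, so $p$ is entire. A real entire function with this sign property is linear, by the Nevanlinna representation. This contradicts $p\sim-\kappa/(2s)$ along the positive imaginary axis.
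\end{proof}

\begin{rem}
By Okamoto's Toda equation \cite{Oka}, $p$ is a constant multiple of the Tur\'an quotient $\tau_{n+1}\tau_{n-1}/\tau_n^2$ of three consecutive tau functions. The inequality $\Im p<0$ is thus a counterpart of the inequalities for real parts of Tur\'an quotients in \cite{GL}.
\end{rem}

For $\alpha<-1/2$ an exponentially small correction to \eqref{eq:exp} becomes large before the boundary of the sector is reached. This mechanism for the formation of poles is familiar from the work of Costin and Costin \cite{CC}. The next lemma gives a direct argument for what we need.

\begin{lem}\label{lem:rigid}
Let $\alpha<-1/2$. If $u_\alpha$ has no poles in $0<\arg x<2\pi/3$, then $u_\alpha=\widetilde u_\alpha$.
\end{lem}

\begin{proof}
By hypothesis $F=u_\alpha/s$ is holomorphic for $\Im\xi>0$. We first claim that
\begin{align}\label{eq:unif}
|F-1|+|F'|\to0\quad\text{as }\Im\xi\to+\infty,\text{ uniformly in }\Re\xi .
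\end{align}
This holds on each vertical line by \eqref{eq:exp}. If it is not uniform, there are therefore $\epsilon\in(0,1)$ and points $\xi_n$ with $\Im\xi_n\to\infty$ at which $|F-1|+|F'|=\epsilon$. Passing to a subsequence, we may assume that $(F(\xi_n),F'(\xi_n))$ converges. Let $\Phi$ solve $\Phi''=(\Phi-\Phi^3)/2$, with this limit as its initial data at $0$. It is not one of the constant solutions $0,\pm1$. So it is an elliptic function or a trigonometric degeneration of one, and it has a simple pole. By \eqref{eq:B} and continuous dependence along paths that avoid the poles of $\Phi$, we have $F(\xi_n+\zeta)\to\Phi(\zeta)$ uniformly on a small circle around that pole. This contradicts Cauchy's theorem, and \eqref{eq:unif} is proved.

Now work in $\Sigma=\{\Re\xi\ge0,\ \Im\xi\ge y_0\}$ with $y_0$ large. There
\[
\widetilde F=\widetilde u_\alpha/s=1+\frac{2i\alpha}{3\xi}+O(|\xi|^{-2}).
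\]
Put $\delta=F-\widetilde F$ and $g=\xi^{1/2}\delta$. Subtracting the two instances of \eqref{eq:B}, we get
\begin{align}\label{eq:g}
g''+\Bigl(1+\frac{2i\alpha}{\xi}+\rho\Bigr)g=0,\qquad \rho=O\bigl(|\xi|^{-2}+|\delta|\bigr).
\end{align}
By \eqref{eq:unif} we can choose $y_0$ so that $|\delta|$, $|\delta'|$, $|\alpha/\xi|$ and $|2i\alpha/\xi+\rho|$ are at most $1/2$ in $\Sigma$.

For fixed $t\ge0$, the function $G(y)=|g(t+iy)|^2$ satisfies $G''\ge G$ by \eqref{eq:g}. If $G'+G$ were positive at some point, then $G$ would grow exponentially, whereas $G=O(y)$. So $G'+G\le0$. This has two consequences in $\Sigma$:
\begin{align}\label{eq:decay}
\delta=O(e^{-\Im\xi/2}),\qquad \Im(\bar gg')\ge0 .
\end{align}
Let $\phi=\xi^\alpha e^{-i\xi}$ and
\[
W=g'\phi-g\phi'=\phi\,\bigl(g'+(i-\alpha/\xi)g\bigr).
\]
By \eqref{eq:decay} we have $\Im(\bar gW/\phi)\ge|g|^2/2$, so $|g\phi|\le2|W|$. By \eqref{eq:g} we have $W'=-(\rho+\alpha(\alpha-1)\xi^{-2})g\phi$. Hence
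\[
|W'|\le C\bigl(|\xi|^{-2}+e^{-\Im\xi/2}\bigr)|W| .
\]
Join two points $\xi_1,\xi_2\in\Sigma$ by going straight up, then across at a sufficiently great height, and then straight down. The integral of $|\xi|^{-2}+e^{-\Im\xi/2}$ along this path is bounded independently of the two points. So $|W(\xi_1)|\le C'|W(\xi_2)|$ for all $\xi_1,\xi_2\in\Sigma$. On the line $\Im\xi=y_0$, however, $W=O(|\xi|^{\alpha+1/2})$ tends to $0$. Therefore $W\equiv0$, and so $g\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Uniqueness in \eqref{eq:U} gives the symmetry
\begin{align}\label{eq:sym}
U_\alpha(x)=-\overline{U_{-\alpha}(\bar x)} .
\end{align}

Let $|\alpha|<1/2$. By Proposition~\ref{prop:half}, neither $U_\alpha$ nor $U_{-\alpha}$ has a pole in the closed half-plane $-2\pi/3\le\arg x\le\pi/3$. By \eqref{eq:sym}, $U_\alpha$ has none in $-\pi/3\le\arg x\le2\pi/3$ either. The union of these half-planes is $\overline{\mathcal{S}}$.

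Let $\alpha=-1/2$. The logarithmic derivative of $\operatorname{Ai}(-2^{-1/3}x)$ satisfies $u'+u^2+x/2=0$, and hence \eqref{eq:PII}. It has the expansion \eqref{eq:exp} for $0<\arg x<2\pi$, so it equals $u_{-1/2}$. Its poles form an unbounded subset of the positive real axis. Thus $U_{-1/2}$ has poles on the boundary of $\mathcal{S}$ and none inside. The same holds for $U_{1/2}$ by \eqref{eq:sym}.

Finally, let $\alpha<-1/2$, and suppose that $U_\alpha$ has no poles in $\mathcal{S}$. Then $u_\alpha=\widetilde u_\alpha$ by Lemma~\ref{lem:rigid}. Repeated use of Lemma~\ref{lem:back} gives $u_\beta=\widetilde u_\beta$ for the number $\beta\in[-1/2,1/2)$ with $\beta-\alpha\in\mathbb{Z}$. For $\beta=-1/2$ this is impossible, since $u_\beta$ has arbitrarily large positive poles and $\widetilde u_\beta$ does not. For $|\beta|<1/2$, the first case shows that this solution has no poles in $0\le\arg x\le4\pi/3$ or in $|\arg x|\le2\pi/3$. It is then entire, and by \eqref{eq:exp} it is not a polynomial, which is again impossible. So $U_\alpha$ has a pole in $\mathcal{S}$. The case $\alpha>1/2$ follows from \eqref{eq:sym}.
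\end{proof}

\section{Laguerre polynomials}\label{sec:L}
In this section we prove Theorem~\ref{thm:D}. We first replace $H^{(\gamma)}_{n,k}$ by a determinant of order $n$, and then establish a modulus condition by induction on $n$.

For real $a>-1$ and an integer $b\ge0$, put $w(t)=t^a(t+z)^be^{-t}$. Define $D_0^{a,b}=1$ and
\begin{align*}
D_n^{a,b}(z)&=\det\Bigl(\int_0^\infty t^{i+j}w(t)\,dt\Bigr)_{0\le i,j<n}\\
&=\frac1{n!}\int_{(0,\infty)^n}\prod_{i<j}(t_i-t_j)^2\prod_{i=1}^nw(t_i)\,dt_i .
\end{align*}
This is a polynomial of degree $nb$ with positive coefficients. The following identity is of the kind found by Karlin and Szeg\H{o} \cite{KS}. We write $\doteq$ for equality up to a nonzero constant factor.

\begin{lem}\label{lem:dual}
For $\gamma>-1$ we have $H^{(\gamma)}_{n,k}(z)\doteq z^{k(k-1)}D_n^{\gamma+k-1,k}(z)$.
\end{lem}

\begin{proof}
From \eqref{eq:ell} we obtain
\[
\ell^{(c)}_{m+1}-\ell^{(c)}_m=\frac{z}{c+1}\,\ell_m^{(c+1)},\qquad
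\bigl(z^{c+1}\ell_m^{(c+1)}\bigr)'=(c+1)z^{c}\ell_m^{(c)} .
\]
Taking repeated differences of columns and using the first formula gives
\[
H^{(\gamma)}_{n,k}\doteq z^{k(k-1)/2}\det\bigl(\ell_{n+i}^{(\gamma+j)}\bigr)_{0\le i,j<k}.
\]
Let $a=\gamma+k-1$, and let $V$ be the Wronskian of $\ell^{(a)}_n,\ldots,\ell^{(a)}_{n+k-1}$. The Wronskian of the functions $z^a\ell^{(a)}_{n+i}$ is $z^{ka}V$. Computing it by the second formula gives
\[
z^{ka}V\doteq z^{ka-k(k-1)/2}\det\bigl(\ell_{n+i}^{(\gamma+j)}\bigr)_{0\le i,j<k}.
\]
Hence $H^{(\gamma)}_{n,k}\doteq z^{k(k-1)}V$. We now use the confluent form of Christoffel's formula (see \cite[Section~2.5]{Sze} and \cite{BH}). It says that if $p_m$ are the orthogonal polynomials of a weight $w_0$, then the Wronskian of $p_n,\ldots,p_{n+k-1}$ at $x$ is a nonzero constant times
\[
\int\prod_{i<j}(t_i-t_j)^2\prod_{i=1}^n(x-t_i)^kw_0(t_i)\,dt_i .
\]
Taking $w_0=t^ae^{-t}$ and $x=-z$, we get $V\doteq D_n^{a,k}$.
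\end{proof}

From now on fix $a\ge b\ge1$ and write $D_n=D_n^{a,b}$. The quotient that we shall control is
\[
\Q_n=\frac{D_{n+1}^{a-1,b}\,D_n^{a+1,b}}{D_{n+1}^{a,b-1}\,D_n^{a,b+1}}=\frac{bR_n}{aR_n^*},
\]
where
\begin{align}\label{eq:R}
R_n=a\,\frac{D_{n+1}^{a-1,b}D_n^{a+1,b}}{D_{n+1}D_n},\qquad
R_n^*=b\,\frac{D_{n+1}^{a,b-1}D_n^{a,b+1}}{D_{n+1}D_n}.
\end{align}
Define rational functions $X_n$ and $Y_n$ by
\begin{align}\label{eq:XY}
Y_n=1+\frac2b\sum_{j=0}^{n-1}(zR_j^*)',\qquad aX_n+bY_n=2n+a+b .
\end{align}
The next lemma rearranges the ladder relations of Chen and Ismail \cite{CI}, which Chen and McKay \cite{CM} worked out for this weight. We include a proof.

\begin{lem}\label{lem:ladder}
For $n\ge0$ we have
\begin{gather}
R_n+R_n^*=1,\qquad R_n^*=\frac{D_{n+1}'}{D_{n+1}}-\frac{D_n'}{D_n},\label{eq:L1}\\
z\Bigl(1+\frac{\Q_n'}{\Q_n}\Bigr)=(b+a\Q_n)\Bigl(Y_n-\frac{X_n}{\Q_n}\Bigr),\label{eq:L2}
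\end{gather}
and for $n\ge1$ we have
\begin{align}\label{eq:L3}
Y_n^2-1=\frac{X_n^2-1}{\Q_n\Q_{n-1}} .
\end{align}
\end{lem}

\begin{proof}
These are identities between rational functions, so we may take $z>0$. Let $P_n(t)$ be the monic orthogonal polynomials of $w$, with squared norms $h_n=D_{n+1}/D_n$ and recurrence
\[
tP_n=P_{n+1}+A_nP_n+B_nP_{n-1},\qquad B_n=h_n/h_{n-1},\quad P_{-1}=0.
\]
All integrals are over $t>0$. Put $C_n=\int P_nw/t$. The determinant formula for $P_n$ gives
\[
P_n(0)=(-1)^nD_n^{a+1,b}/D_n,\qquad C_n=(-1)^nD_{n+1}^{a-1,b}/D_n .
\]
By orthogonality, $\int P_nPw/t=P(0)C_n$ whenever $\deg P\le n$. This, and the same computation in the variable $t+z$, show that
\[
R_n=\frac a{h_n}\int\frac{P_n^2w}{t},\qquad R_n^*=\frac b{h_n}\int\frac{P_n^2w}{t+z}.
\]
Put $r_0=r_0^*=0$, and for $n\ge1$ put
\[
r_n=-\frac a{h_{n-1}}\int\frac{P_nP_{n-1}w}{t},\qquad
r_n^*=-\frac b{h_{n-1}}\int\frac{P_nP_{n-1}w}{t+z}.
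\]
The integrals of $\partial_t(P_n^2w)$ and $\partial_t(P_nP_{n-1}w)$ vanish, so $R_n+R_n^*=1$ and $r_n+r_n^*=n$. Differentiating $h_n=\int P_n^2w$ in $z$ gives $h_n'/h_n=R_n^*$. This proves \eqref{eq:L1}.

Multiply the recurrence by $P_nw/t$ or by $P_nw/(t+z)$, and integrate. We obtain
\begin{align}\label{eq:rr}
r_{n+1}+r_n+a=A_nR_n,\qquad r^*_{n+1}+r^*_n+b=(A_n+z)R_n^* .
\end{align}
Adding these gives $A_n=2n+1+a+b-zR_n^*$. The coefficient of $t^{n-1}$ in $P_n$ is $-\sum_{j<n}A_j$, so differentiating $\int P_nP_{n-1}w=0$ in $z$ yields
\[
r_n^*=-\sum_{j<n}A_j'=\sum_{j<n}(zR_j^*)' .
\]
Hence $Y_n=1+2r_n^*/b$ and $X_n=1+2r_n/a$. Substituting $r^*_{n+1}=r_n^*+(zR_n^*)'$ into \eqref{eq:rr}, we find
\[
zR_nR_n^*-z(R_n^*)'=bY_n-(2n+a+b)R_n^*=bY_nR_n-aX_nR_n^* .
\]
Divide by $R_nR_n^*$. Since $\Q_n'/\Q_n=-(R_n^*)'/(R_nR_n^*)$ and
\begin{align}\label{eq:RQ}
R_n=\frac{a\Q_n}{b+a\Q_n},\qquad R_n^*=\frac{b}{b+a\Q_n},
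\end{align}
we get \eqref{eq:L2}.

Finally, for $n\ge1$ the integral $\int P_nP_{n-1}w/t$ equals $P_{n-1}(0)C_n$, and it also equals $h_{n-1}+P_n(0)C_{n-1}$. The first expression evaluates $r_n$ and the second evaluates $r_n+a$. Multiplying them, and arguing in the same way with $t+z$, we obtain
\[
r_n(r_n+a)=B_nR_nR_{n-1},\qquad r_n^*(r_n^*+b)=B_nR_n^*R_{n-1}^* .
\]
The quotient of these two identities is \eqref{eq:L3}.
\end{proof}

The following inequality lets us pass the modulus condition from $n-1$ to $n$.

\begin{lem}\label{lem:ineq}
Let $a\ge b>0$. Let $X,Y,Q$ be complex numbers such that $aX+bY$ is real, $aX+bY\ge a+b$, $|Y^2-1|\le|X^2-1|$ and $|Q|=1$. Then
\[
\Re\bigl[(b+aQ)(Y-X/Q)\bigr]\le0 .
\]
\end{lem}

\begin{proof}
Put $m=aX+bY$. Since $a\Im X=-b\Im Y$, we have $|\Im X|\le|\Im Y|$. We first show that $|X|\ge|Y|$. If $|X|<|Y|$, then
\[
a+b\le a|X|+b|Y|\le\tfrac12(a+b)(|X|+|Y|),
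\]
so $|X|^2+|Y|^2>2$. The identity $|X^2-1|^2=(|X|^2-1)^2+4(\Im X)^2$ then gives
\[
|Y^2-1|^2-|X^2-1|^2\ge(|Y|^2-|X|^2)(|X|^2+|Y|^2-2)>0,
\]
contrary to the hypothesis.

The number $d=aX-b\bar Y$ is real, and $md=a^2|X|^2-b^2|Y|^2\ge0$, so $d\ge0$. Moreover,
\[
d^2-|aY-b\bar X|^2=(a^2-b^2)(|X|^2-|Y|^2)\ge0 .
\]
Therefore
\[
\Re\bigl[(b+aQ)(Y-X\bar Q)\bigr]=-d+\Re\bigl[Q(aY-b\bar X)\bigr]\le0 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:Q}
For every $n\ge0$ we have $|\Q_n(z)|>1$ for $\Re z>0$.
\end{prop}

\begin{proof}
Assume the assertion for all indices $j<n$. Since $a\ge b$, formula \eqref{eq:RQ} shows that these $R_j^*$ are holomorphic in $\Omega$. By \eqref{eq:XY}, so are $X_n$ and $Y_n$.

By \eqref{eq:L1} we have $R_n^*\sim b/z$ at infinity, so $\Q_n\to\infty$. Thus the sets $K_\eta$ of the single function $\Q_n$ are bounded. Suppose that $z_0$ is a contact point. Then $|\Q_n(z_0)|=1$, and
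\[
|Y_n^2-1|\le|X_n^2-1|\quad\text{at }z_0 .
\]
For $n=0$ this holds because $X_0=Y_0=1$. For $n\ge1$ it follows from \eqref{eq:L3} and $|\Q_{n-1}(z_0)|>1$. By Lemma~\ref{lem:ineq}, the right side of \eqref{eq:L2} has nonpositive real part at $z_0$. By Lemma~\ref{lem:contact}, the left side has real part at least $\Re z_0>0$. So there is no contact point, and Proposition~\ref{prop:crit} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take $a=\gamma+k$ and $b=k$. By Proposition~\ref{prop:Q} and \eqref{eq:RQ}, the functions $R_n$ and $R_n^*$ are holomorphic in $\Omega$ and satisfy $|R_n|>|R_n^*|$. Their sum is $1$, so
\[
\Re R_n^*<\tfrac12<\Re R_n\quad\text{in }\Omega .
\]
By \eqref{eq:L1} it follows that $\Re(D_n'/D_n)\le n/2$ in $\Omega$. If $D_n$ had a zero $z_0$ with $\Re z_0\ge0$, this real part would tend to $+\infty$ at $z_0+\epsilon$ as $\epsilon\to0^+$. Hence every $D_n$ is Hurwitz stable.

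Consequently $R_n$ is continuous on the closed right half-plane, and $\Re R_n\ge1/2$ there. In particular it has no zeros there, so \eqref{eq:R} shows that $D_{n+1}^{a-1,b}$ is Hurwitz stable for every $n\ge0$. Also $D_0^{a-1,b}=1$. Since $a-1=\gamma+k-1$, the theorem follows from Lemma~\ref{lem:dual}.
\end{proof}

\end{document}
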